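\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\kk}{{\pmb k}}
\newcommand{\BB}{\mathbb B}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\grade}{\operatorname{grade}}

\begin{document}

\title[A short proof of the El Khoury--Kustin resolution]{A short proof of the El Khoury--Kustin resolution of a Macaulay inverse system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. 13D02, 13E10, 13H10.}
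\thanks{Keywords: Artinian Gorenstein algebra, catalecticant, Gorenstein-linear resolution, Macaulay inverse system.}

\begin{abstract}
Let $\Phi$ be a Macaulay inverse system of degree $2n-2$ in three variables whose middle catalecticant matrix is invertible. El Khoury and Kustin wrote down the minimal resolution of $\kk[x,y,z]/\ann\Phi$, with entries that are polynomials in the coefficients of $\Phi$. We give a short direct proof of their theorem, including its generic form over $\mathbb Z$. The middle differential is identified with a cross product that is symmetric under cyclic permutation of the variables. In this form the differentials visibly compose to zero, and their ranks at each point follow from the fact that two independent linear forms are relatively prime.
\end{abstract}

\maketitle

Let $S=\kk[x,y,z]$, where $\kk$ is, for the moment, a field. By a theorem of Macaulay \cite{M16}, a graded Artinian Gorenstein quotient of $S$ has the form $S/I$, where $I$ is the annihilator of a linear functional $\Phi$ on the forms of one degree. Suppose that this degree is $2n-2$ and that the pairing $(f,g)\mapsto \Phi(fg)$ on $S_{n-1}$ is perfect. El Khoury and Kustin \cite[Thm.~4.1]{EK2} proved that $S/I$ is resolved by an explicit complex
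$$\BB:\quad 0\to S(-2n-1)\xrightarrow{\ b_3\ }S(-n-1)^{2n+1}\xrightarrow{\ b_2\ }S(-n)^{2n+1}\xrightarrow{\ b_1\ }S,$$
whose entries are integer polynomials in $x,y,z$ and the coefficients of $\Phi$.

Their proof starts from a resolution $\mathbb G$, built in \cite{EK1}, whose terms are kernels of maps from Schur modules to Weyl modules. They find bases for these kernels, define a map $\BB\to\mathbb G$, and check by a long calculation that it commutes with the differentials. The extension to more variables in \cite{EK3} follows the same plan, and the matrix reformulation in \cite{EK4} takes \cite[Thm.~4.1]{EK2} as its input. In this note we work with $\BB$ alone. No result of those papers is used, and the one homological tool is the Buchsbaum--Eisenbud acyclicity criterion.

Here is an outline. Let $q:S_{n-1}^*\to S_{n-1}$ be the inverse of the isomorphism given by the pairing. For linear forms $\ell,\ell'$ and a functional $\theta$ on $S_n$, put
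$$c_{\ell,\ell'}(\theta)=\ell\, q(\ell'\theta)-\ell'\, q(\ell\theta)\in S_n.$$
This form lies in $I$ because $\ell\ell'=\ell'\ell$. We show that, after a change of notation, $b_2$ is
$$\theta\mapsto x\otimes c_{y,z}(\theta)+y\otimes c_{z,x}(\theta)+z\otimes c_{x,y}(\theta).$$
The three forms on the right are the components of a cross product with $(x,y,z)$, so $b_1b_2=0$. At the point $\ell=\ell'=0$ of the projective plane, $b_2$ specializes to a multiple of $c_{\ell,\ell'}$, and unique factorization shows that its kernel is a line. The acyclicity criterion then applies.

Section~\ref{conv} fixes notation, Section~\ref{def} defines $\BB$, and Section~\ref{crit} states the criterion. The main result is Theorem~\ref{main}, which is proved in Section~\ref{proof}. Section~\ref{ex} illustrates the formula for $b_2$. Two further debts to earlier work should be recorded.

\begin{chunk}
The complex $\BB$, including its generators for $I$, is due to El Khoury and Kustin. The cross product also occurs in their work: it appears at the end of the proof of \cite[Lem.~4.5]{EK2}, where the last differential of $\mathbb G$ is evaluated. What we add is the observation that it describes $b_2$ in a way that proves exactness directly.
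\end{chunk}

\begin{chunk}
The alternating forms $(\theta,\theta')\mapsto\theta'(c_{\ell,\ell'}(\theta))$ are a divided power version of the skew forms that Mukai builds from an inverse catalecticant to study sums of powers; see Dolgachev's account \cite{D}. For plane quartics, the role of the alternating syzygy matrix of $I$ in Mukai's theory is worked out by Schreyer \cite[Sect.~2]{S}. That such a matrix exists is the structure theorem of \cite{BE77}, which we do not use.
\end{chunk}

\section{Conventions}\label{conv}

\begin{conventions}
From now on $\kk$ is any commutative ring and $n\ge2$ is an integer. Unadorned tensor products are taken over $\kk$.
\begin{enumerate}[(a)]
\item Let $S=\kk[x,y,z]$, and let $\bar S$ be the subring $\kk[y,z]$.
\item Let $D_i=\operatorname{Hom}_\kk(S_i,\kk)$, which is zero for $i<0$. For $f\in S_i$ and $\theta\in D_i$, write $\langle f,\theta\rangle=\theta(f)$. The sum $\bigoplus D_i$ is an $S$-module by the rule $\langle g,f\theta\rangle=\langle fg,\theta\rangle$. The basis of $D_i$ dual to the monomials $m$ is written $\{m^*\}$.
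\item Let $\bar D_i=\{\nu\in D_i\mid x\nu=0\}$. It has basis $\{m^*\}$, where $m$ runs over the monomials of $\bar S_i$; so it is dual to $\bar S_i$. Multiplication by $y$ maps $\bar D_i$ onto $\bar D_{i-1}$.
\item The unit ideal has infinite grade.
\end{enumerate}
\end{conventions}

When $\kk$ is a field, a minimal homogeneous resolution of an Artinian quotient of $S$ is {\it Gorenstein-linear} if, for some $n$, its modules in homological degrees $1$, $2$, $3$ are generated in degrees $n$, $n+1$, $2n+1$, respectively.

\section{The maps and modules of $\BB$.}\label{def}

\begin{data}\label{data}
Fix $\Phi\in D_{2n-2}$, and let $I=\ann\Phi\subseteq S$.
\begin{enumerate}[(a)]
\item Define $p:S_{n-1}\to D_{n-1}$ by $p(f)=f\Phi$. Its matrix is the symmetric matrix $(\Phi(mm'))$, indexed by the monomials of degree $n-1$. Let $\delta$ be the determinant of this matrix, and let $q:D_{n-1}\to S_{n-1}$ be given by its classical adjoint. Then $pq$ and $qp$ are multiplication by $\delta$, and the bilinear form
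$$Q(\nu,\nu')=\langle q(\nu),\nu'\rangle$$
on $D_{n-1}$ is symmetric.
\item Let $\tPhi=\sum_m\Phi(m)(xm)^*\in D_{2n-1}$, where $m$ runs over the monomials of degree $2n-2$. Thus $x\tPhi=\Phi$.
\item Let $F=\bar S_{n-1}\oplus\bar D_n$. It is free of rank $2n+1$, with dual $F^*=\bar D_{n-1}\oplus\bar S_n$. For $u=\mu+\nu\in F$, with $\mu\in \bar S_{n-1}$ and $\nu\in\bar D_n$, put
$$\hat u=\mu\tPhi+\nu\in D_n.$$
\end{enumerate}
\end{data}

\begin{definition}\label{B}
Adopt Data~\ref{data}.
\begin{enumerate}[(a)]
\item Define $\gamma:F^*\to S_n$ by
$$\gamma(\nu_0)=x\,q(\nu_0)\quad\text{and}\quad \gamma(\mu_0)=\delta\mu_0-x\,q(\mu_0\tPhi),$$
for $\nu_0\in\bar D_{n-1}$ and $\mu_0\in\bar S_n$.
\item For $u=\mu+\nu$ and $u'=\mu'+\nu'$ in $F$, define the linear form
\begin{align*}
\mathfrak b(u,u')={}&x\,\big[Q(z\hat u,y\hat u')-Q(y\hat u,z\hat u')\big]\\
&+\delta y\,\big[\langle z\mu,\nu'\rangle-\langle z\mu',\nu\rangle\big]
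-\delta z\,\big[\langle y\mu,\nu'\rangle-\langle y\mu',\nu\rangle\big].
\end{align*}
Since $Q$ is symmetric, $\mathfrak b$ is alternating.
\item Let $\BB$ be the sequence of homogeneous $S$-linear maps
$$0\to S(-2n-1)\xrightarrow{\ b_3\ }S(-n-1)\otimes F\xrightarrow{\ b_2\ }S(-n)\otimes F^*\xrightarrow{\ b_1\ }S,$$
where $b_1(1\otimes\phi)=\gamma(\phi)$, $b_2(1\otimes u)=\mathfrak b(u,-)$, and $b_3$ is the transpose of $b_1$.
\end{enumerate}
\end{definition}

\begin{remarks}\label{rem}\hfill
\begin{enumerate}[(a)]
\item This is \cite[Def.~2.7]{EK2}. Indeed, substitute $\hat u=\mu\tPhi+\nu$ and $\hat u'=\mu'\tPhi+\nu'$ in the first line of $\mathfrak b$ and expand. The result is, in the notation of that paper,
$$\beta_3(\mu\wedge\mu')+\beta_2(\mu\otimes\nu')-\beta_2(\mu'\otimes\nu)+\beta_1(\nu\wedge\nu').$$
\item\label{poly} In the monomial bases, the entries of each $b_i$ are integer polynomials in $x,y,z$ and the $\Phi(m)$, and these polynomials depend only on $n$. So the construction commutes with any change of the ring $\kk$.
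\item\label{norm} Each $b_i$ is linear in the pair $(q,\delta)$. If $\delta$ is a unit, then replacing $(q,\delta)$ by $(p^{-1},1)$ merely divides each $b_i$ by $\delta$.
\end{enumerate}
\end{remarks}

\section{The acyclicity criterion of \cite{BE73}.}\label{crit}

We use the criterion in the form given in \cite[Sect.~1.4]{BH}.

\begin{theorem}\label{BE}
Let $R$ be a Noetherian ring and let
$$0\to G_s\xrightarrow{\ \varphi_s\ }\cdots\to G_1\xrightarrow{\ \varphi_1\ }G_0$$
be a complex of finitely generated free $R$-modules. Put $r_i=\sum_{j\ge i}(-1)^{j-i}\operatorname{rank}G_j$. The complex has no homology in positive degrees if and only if, for $1\le i\le s$, the ideal of $r_i\times r_i$ minors of $\varphi_i$ has grade at least $i$.
\end{theorem}

For $\BB$, these numbers are $r_1=1$, $r_2=2n$, and $r_3=1$.

\section{The main theorem}\label{proof}

\begin{theorem}[El Khoury--Kustin]\label{main}\hfill
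\begin{enumerate}[\rm(a)]
\item\label{main-a} For every $\kk$ and every $\Phi\in D_{2n-2}$, the sequence $\BB$ is a complex.
\item\label{main-b} Assume that $\delta$ is a unit of $\kk$. If $R$ is a Noetherian $S$-algebra with $\grade\,(x,y,z)R\ge3$, then $R\otimes_S\BB$ is a free resolution of $R/IR$. In particular, if $\kk$ is a field and $\delta\ne0$, then $\BB$ is the minimal homogeneous resolution of $S/I$.
\item\label{main-c} Let $A$ be a standard-graded Artinian Gorenstein algebra of embedding codimension three over a field $\kk$, and identify $\operatorname{Sym}A_1$ with $S$. If the minimal resolution of $A$ is Gorenstein-linear, then it is the complex $\BB$ built from a Macaulay inverse system of $A$. Its entries are polynomials in $x,y,z$ and the coefficients of that inverse system.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. The first describes $b_1$, the second describes $b_2$, and the third computes their ranks. {\it In all three we assume that $\delta$ is a unit and, as Remark~{\rm\ref{rem}(\ref{norm})} allows, we replace $(q,\delta)$ by $(p^{-1},1)$.} Thus
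$$q(\nu)\Phi=\nu\quad\text{and}\quad q(f\Phi)=f,\qquad\text{for $\nu\in D_{n-1}$ and $f\in S_{n-1}$.}$$

\begin{lemma}\label{L1}\hfill
\begin{enumerate}[\rm(a)]
\item\label{L1a} Every element of $D_n$ is uniquely of the form $g\Phi+\hat u$, with $g\in S_{n-2}$ and $u\in F$.
\item\label{L1b} The map $\gamma$ is an isomorphism of $F^*$ onto $I_n$, and $\langle\gamma(\phi),\hat u\rangle=\phi(u)$ for all $\phi\in F^*$ and $u\in F$.
\item\label{L1c} The ideal $I$ is generated by $I_n$. Hence the image of $b_1$ is $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf(\ref{L1a}).} The map $x:D_n\to D_{n-1}$ has kernel $\bar D_n$, and it sends $f\tPhi$ to $p(f)$ for $f\in S_{n-1}$. As $p$ is bijective, each element of $D_n$ is uniquely $f\tPhi+\nu$, with $f\in S_{n-1}$ and $\nu\in\bar D_n$. Now write $f=xg+\mu$, with $\mu\in\bar S_{n-1}$.

\smallskip\noindent{\bf(\ref{L1b}).} A form $f\in S_n$ lies in $I$ exactly when $\langle f,g\Phi\rangle=0$ for all $g\in S_{n-2}$. So, by (\ref{L1a}), the map $I_n\to F^*$ which sends $f$ to $u\mapsto\langle f,\hat u\rangle$ is an isomorphism. We check that $\gamma$ is its inverse. Let $\phi=\nu_0+\mu_0\in F^*$. The definition of $\gamma$ and the equation $x\tPhi=\Phi$ give
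$$\gamma(\phi)\tPhi=\nu_0\qquad\text{and}\qquad\gamma(\phi)\equiv\mu_0\pmod x.$$
Hence $\gamma(\phi)\Phi=x\nu_0=0$, and $\langle\gamma(\phi),\mu\tPhi+\nu\rangle=\langle\mu,\nu_0\rangle+\langle\mu_0,\nu\rangle=\phi(\mu+\nu)$.

\smallskip\noindent{\bf(\ref{L1c}).} Let $J$ be the ideal generated by $I_n$. If $i<n$, then $x^{n-1-i}I_i\subseteq\ker p=0$; so $I_i=0$. Suppose that $i\ge n$ and $I_i\subseteq J$, and take $f\in I_{i+1}$. Since $\gamma(\mu_0)\equiv\mu_0\pmod x$, we may subtract an element of $J$ from $f$ and assume that $f=xg$. Then $g\Phi\in\bar D_{2n-2-i}$, so $g\Phi=y^{a}\nu_0$ for some $\nu_0\in\bar D_{n-1}$, where $a=i-n+1$. It follows that $g-y^aq(\nu_0)\in I_i$, and
$$f=x\big(g-y^aq(\nu_0)\big)+y^a\gamma(\nu_0)\in J.\qedhere$$
\end{proof}

For $\ell,\ell'\in S_1$ and $\theta\in D_n$, define
$$c_{\ell,\ell'}(\theta)=\ell\,q(\ell'\theta)-\ell'\,q(\ell\theta)\in S_n.$$
This expression is bilinear and alternating in $\ell,\ell'$. It lies in $I_n$, because it sends $\Phi$ to $\ell\ell'\theta-\ell'\ell\theta=0$.

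\begin{lemma}\label{L2}
For each $u\in F$, the following equation holds in $S_1\otimes I_n$:
\begin{equation}\label{cross}
(1\otimes\gamma)\big(b_2(1\otimes u)\big)=x\otimes c_{y,z}(\hat u)+y\otimes c_{z,x}(\hat u)+z\otimes c_{x,y}(\hat u).
\end{equation}
Consequently, $b_1b_2=0$ and $b_2b_3=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L1}(\ref{L1b}), it suffices to pair the second factor of each side with $\hat u'$, for arbitrary $u'=\mu'+\nu'\in F$. The left side then becomes $\mathfrak b(u,u')$. On the right, we use
$$\langle c_{\ell,\ell'}(\hat u),\hat u'\rangle=Q(\ell'\hat u,\ell\hat u')-Q(\ell\hat u,\ell'\hat u').$$
For $(\ell,\ell')=(y,z)$, this is the coefficient of $x$ in $\mathfrak b(u,u')$. Next, write $u=\mu+\nu$. Then $x\hat u=\mu\Phi$, so $q(x\hat u)=\mu$; likewise $q(x\hat u')=\mu'$. Therefore
$$\langle c_{\ell,x}(\hat u),\hat u'\rangle=\langle\ell\mu,\hat u'\rangle-\langle\ell\mu',\hat u\rangle=\langle\ell\mu,\nu'\rangle-\langle\ell\mu',\nu\rangle,$$
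the two terms $\tPhi(\ell\mu\mu')$ having cancelled. For $\ell=z$, this is the coefficient of $y$ in $\mathfrak b(u,u')$. For $\ell=y$, it is minus the coefficient of $z$, as required, since $c_{x,y}=-c_{y,x}$. This proves (\ref{cross}).

It follows that $b_1b_2(1\otimes u)=x\,c_{y,z}(\hat u)+y\,c_{z,x}(\hat u)+z\,c_{x,y}(\hat u)$. The six terms of this sum cancel in pairs. Finally, $b_2$ is alternating, so $b_2b_3=-(b_1b_2)^{\rm T}=0$.
\end{proof}

\begin{lemma}\label{L3}
Let $S\to K$ be a homomorphism to a field in which $x,y,z$ do not all become zero. Over $K$, the maps $b_1,b_2,b_3$ have ranks $1,2n,1$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem}(\ref{poly}), we may assume that $\kk=K$ and that the homomorphism is evaluation at a non-zero point $w=(w_1,w_2,w_3)$ of $K^3$. Write $b_i(w)$ for the evaluated maps. Let $\varepsilon\in D_n$ be the functional $f\mapsto f(w)$, and write $\varepsilon=g_0\Phi+\hat e$ as in Lemma~\ref{L1}(\ref{L1a}). For $\phi\in F^*$, we have $\langle\gamma(\phi),\varepsilon\rangle=\phi(e)$. Thus $b_1(w)$ is the functional $\phi\mapsto\phi(e)$, and $b_3(w)$ sends $1$ to $e$.

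Choose a basis $\ell,\ell'$ for the linear forms that vanish at $w$, scaled so that
$$\ell\wedge\ell'=w_1\,y\wedge z+w_2\,z\wedge x+w_3\,x\wedge y.$$
Then (\ref{cross}) gives $\gamma(b_2(w)u)=c_{\ell,\ell'}(\hat u)$. Suppose that $b_2(w)u=0$, so that
$$\ell\,q(\ell'\hat u)=\ell'\,q(\ell\hat u).$$
Since $\ell$ and $\ell'$ are relatively prime, there is a form $g\in S_{n-2}$ with $q(\ell\hat u)=\ell g$ and $q(\ell'\hat u)=\ell'g$. Applying $p$, we see that $\ell$ and $\ell'$ both kill $\hat u-g\Phi$. So $\hat u-g\Phi$ vanishes on $\ell S_{n-1}+\ell'S_{n-1}=\ker\varepsilon$, and hence equals $\lambda\varepsilon$ for some $\lambda\in K$. The uniqueness in Lemma~\ref{L1}(\ref{L1a}) gives $u=\lambda e$.

We have shown that $\ker b_2(w)\subseteq Ke$. This kernel is not zero, because $b_2(w)$ is alternating of odd size $2n+1$. Hence $e\ne0$, and $b_2(w)$ has rank $2n$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
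{\bf(\ref{main-a}).} If $\delta$ is a unit, this is Lemma~\ref{L2}. In general, Remark~\ref{rem}(\ref{poly}) reduces the assertion to the case in which the $\Phi(m)$ are indeterminates $t_m$ and $\kk=\mathbb Z[\{t_m\}]$. Here $\delta\ne0$, since the specialization $t_m\mapsto\int_{[0,1]^3}m$ makes the matrix of $p$ positive definite. So the equations $b_1b_2=0$ and $b_2b_3=0$, which hold over $\kk[\delta^{-1}]$, hold over the subring $\kk$.

\smallskip\noindent{\bf(\ref{main-b}).} Let $P$ be a prime of $R$ that does not contain $(x,y,z)R$. Lemma~\ref{L3}, applied to the fraction field of $R/P$, shows that $P$ does not contain the ideal of $r_i\times r_i$ minors of $R\otimes_S b_i$, for $i=1,2,3$. Thus the radical of each of these three ideals contains $(x,y,z)R$, and each has grade at least $3$. By Theorem~\ref{BE}, $R\otimes_S\BB$ has no homology in positive degrees. By Lemma~\ref{L1}(\ref{L1c}), its zeroth homology is $R/IR$. When $\kk$ is a field, take $R=S$; the resolution is minimal because all entries are forms of positive degree.

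\smallskip\noindent{\bf(\ref{main-c}).} Write $A=S/I$, and let $n$ be the degree of the generators of $I$. Then $n\ge2$, since $I_1=0$. The module $\operatorname{Tor}_3^S(A,\kk)$ is the socle of $A$ shifted by $3$, and it lies in degree $2n+1$. So the socle degree is $2n-2$, and $I=\ann\Phi$ for a Macaulay inverse system $\Phi\in D_{2n-2}$. Now $\ker p=I_{n-1}=0$, so $\delta\ne0$. Apply (\ref{main-b}) and Remark~\ref{rem}(\ref{poly}).
\end{proof}

\begin{remark}
Part (\ref{main-c}) is \cite[Thm.~4.1]{EK2}. The theorem also contains the generic form of that result, \cite[Lem.~4.6(g)]{EK2}, which concerns $\BB$ over the ring $\mathfrak R=\mathbb Z[x,y,z,\{t_m\}]$. Part (\ref{main-a}) says that $\BB$ is a complex over $\mathfrak R$. Part (\ref{main-b}), with $\kk=\mathbb Z[\{t_m\}][\delta^{-1}]$, says that $\BB_\delta$ resolves $\mathfrak R_\delta/I\mathfrak R_\delta$. It also says that $\BB$ becomes a resolution over every Noetherian $\mathfrak R$-algebra in which $\delta$ is a unit and $(x,y,z)$ has grade at least $3$.
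\end{remark}

\section{An example}\label{ex}

\begin{example}
Let $n=3$ and $\Phi=(x^2y^2)^*-(xyz^2)^*+2(z^4)^*$. This is the inverse system $\Phi_2$ of \cite[Sect.~6]{EK2}, and $\delta=1$. We have
$$q((z^2)^*)=xy+z^2,\qquad q((yz)^*)=-xz,\qquad q((xz)^*)=-yz,$$
and $z^3\tPhi=2(xz)^*$. Three of the seven generators of $I$ are therefore
$$\gamma((yz)^*)=-x^2z,\qquad\gamma((z^2)^*)=x^2y+xz^2,\qquad\gamma(z^3)=z^3+2xyz.$$
Take $u=(yz^2)^*\in\bar D_3$. Then $x\hat u=0$, $y\hat u=(z^2)^*$, and $z\hat u=(yz)^*$; so
$$c_{y,z}(\hat u)=-z^3-2xyz,\qquad c_{z,x}(\hat u)=x^2z,\qquad c_{x,y}(\hat u)=x^2y+xz^2.$$
Formula (\ref{cross}) now gives
$$b_2(1\otimes u)=-x\otimes z^3-y\otimes(yz)^*+z\otimes(z^2)^*,$$
in agreement with the sixth column of the matrix displayed for $\Phi_2$ in \cite{EK2}.
\end{example}

\end{document}
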